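\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\wh}{\widehat}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\ev}{\mathrm{ev}}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
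\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Riemann--Hilbert for perfect crystals]{Derived foliations and the Riemann--Hilbert correspondence for all perfect crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To\"en and Vezzosi proved a Riemann--Hilbert correspondence for vector bundle crystals along a quasi-smooth rigid derived foliation whose singular locus has codimension $\geq 2$. We study when it holds for all perfect crystals. For a generically smooth foliation, it holds on every open subset if and only if the formal leaves are reduced. For a foliation of codimension $q$ on a smooth proper variety it therefore holds when the singular locus has codimension $\geq q+1$, and this bound is optimal for every $q$. For the foliation defined by a surjective morphism of smooth proper varieties, it holds if and only if there are no multiple fibres.
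\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\F$ be a quasi-smooth and rigid derived foliation on a smooth variety or complex manifold $X$ of dimension $n$, in the sense of \cite{TV}. Its cotangent complex is the cone of a map $\omega:N^*\to\Omega^1_X$, where $N^*$ is a vector bundle. The rank $q$ of $N^*$ is the \emph{codimension} of $\F$, and $\Sing(\F)$ is the locus where $\omega$ has rank $<q$. We call $\F$ \emph{generically smooth} if $\Sing(\F)$ is nowhere dense. A \emph{perfect crystal} is a perfect complex with a homotopy coherent integrable connection along the leaves. Its analytic de Rham complex is a module over the sheaf of dg-algebras $\OO_{\F^h}$ of functions constant along the leaves, and this defines the Riemann--Hilbert functor $RH$.

For $X$ proper, $RH$ identifies the \emph{nilpotent} crystals with the perfect $\OO_{\F^h}$-modules \cite[Thm. 4.2.1]{TV}. Here a crystal is nilpotent if, locally in the analytic topology, it lies in the thick subcategory generated by the trivial crystal. The main theorem of \cite{TV} rests on the fact that vector bundle crystals are nilpotent when $\Sing(\F)$ has codimension $\geq2$. This gives $\Vect(\F)\simeq\Vect(\OO_{\F^h})$, and an equivalence between the triangulated subcategories that these objects generate. One would like to have the full statement
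$$RH:\Perf(\F)\simeq\Perf(\OO_{\F^h}).$$
Our first result gives the exact local condition for it.

\begin{thmi}[Thm. \ref{tlocal}]\label{tA}
Let $\F$ be a generically smooth, quasi-smooth and rigid derived foliation of codimension $q$ on a complex manifold $X$ of dimension $n$. The following are equivalent.
\begin{enumerate}
\item For every open $U\subset X$, $RH$ is an equivalence $\Perf(\F|_U)\simeq\Perf(\OO_\F|_U)$.
\item All formal leaves of $\F$ are reduced.
\item $\Sing(\F)$ contains no locally closed submanifold of dimension $n-q$ tangent to $\F$.
\end{enumerate}
\end{thmi}

Condition (3) leads to a bound on the singular locus, which cannot be improved even on projective varieties.

\begin{thmi}[Cor. \ref{cproper} and Prop. \ref{psharp}]\label{tB}
Let $\F$ be a quasi-smooth and rigid derived foliation of codimension $q$ on a smooth proper variety. If $\Sing(\F)$ has codimension $\geq q+1$, then $RH$ is an equivalence $\Perf(\F)\simeq\Perf(\OO_{\F^h})$. For every $q\geq1$ there is a projective example, with $\Sing(\F)$ of codimension $q$, for which it is not.
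\end{thmi}

Thus the hypothesis of \cite{TV} yields the full correspondence when $q=1$, and does not when $q\geq2$. For algebraically integrable foliations it does so for every $q$, and it can be weakened to a necessary and sufficient global condition.

\begin{thmi}[Thm. \ref{tglobal}]\label{tC}
Let $f:X\to Y$ be a surjective morphism of smooth proper varieties and $\F=f^*(\mathbf 0_Y)$. Then $RH$ is an equivalence $\Perf(\F)\simeq\Perf(\OO_{\F^h})$ if and only if $f$ has no multiple fibres (Definition \ref{dmult}). In that case it restricts to $\Vect(\F)\simeq\Vect(\OO_{\F^h})$. The condition holds whenever $\Sing(\F)$ has codimension $\geq2$.
\end{thmi}

Theorem \ref{tC} allows non-flat morphisms and divisorial singularities, so it goes beyond \cite{TV} for vector bundles as well. It also shows that reduced leaves are not necessary for the global equivalence on a given proper variety. We do not give a necessary and sufficient global condition for foliations that are not algebraically integrable.

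The positive results come from one convergence statement, Proposition \ref{pconv}. We solve the connection near a circle that avoids the singularities, and express extension to the disc by the vanishing of negative Laurent coefficients. By Noetherianity finitely many of these conditions suffice, so the solutions commute with completion.

\medskip

\textbf{Plan of the paper.} Section 1 gives explicit local models for foliations and crystals. Section 2 proves the convergence of horizontal sections, first for reduced leaves and then for proper fibrations. Section 3 constructs non-nilpotent crystals. Section 4 deduces the three theorems and ends with examples.

\medskip

\textbf{Related works.} The case of a submersion is due to Deligne \cite[Thm. I.2.23]{De}, and we use it. In \cite[\S4.3.4]{TV} the equivalence for all perfect crystals is written down for a flat morphism with reduced fibres, but the nilpotency it requires is not proved there. Theorems \ref{tA} and \ref{tC} each supply it. In \cite[Ch. 6]{TV2}, under further hypotheses, vector bundle crystals are matched with relative local systems over an analytic leaf space. Kurbach \cite{Ku} extends Deligne's theorem to tame connections on torsion-free sheaves, for certain locally trivial morphisms with singular fibres. Like \cite{TV}, we use Malgrange's singular Frobenius theorem \cite{Ma}. Our twisted complexes are a version of Block's cohesive modules \cite{Bl}.

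\medskip

\textbf{Conventions and notations.} We work over $\C$ and follow the notation of \cite{TV}, quoted with the numbering of its May 2020 version. Varieties are irreducible. From now on \emph{foliation} means a generically smooth, quasi-smooth and rigid derived foliation of codimension $q\geq1$. Objects are analytic unless said to be algebraic. We identify graded mixed objects with complete filtered ones, as in \cite[Ch. 1]{TV2}, and write $\F_f=f^*(\mathbf 0_Y)$.

\section{Local models for foliations and crystals}

In this section we replace crystals by coherent modules with connection on a formal thickening of $X$, and describe the foliations with reduced leaves.

\subsection{Reminders on formal complex spaces}

For a complex space $Z$ and $t=(t_1,\dots,t_q)$, let $\OO_Z[[t]]$ be the sheaf $U\mapsto\OO(U)[[t]]$. The coefficients of a germ are thus defined on a common neighbourhood. We use the following facts, for which see \cite{Ba,Bi}.

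\begin{itemize}
\item[(F1)] The completion of the structure sheaf of a complex space along a closed subspace, for example $\OO_Z[[t]]$, is coherent and has Noetherian local stalks. Its coherent modules are the adic systems of coherent sheaves, and they satisfy Cartan's Theorem B.
\item[(F2)] If $p:Z\to S$ is proper and $\M$ is a coherent $\OO_Z[[t]]$-module, then $p_*\M$ is coherent over $\OO_S[[t]]$. The completion of $(p_*\M)_s$ is the module of sections over $p^{-1}(s)$ of the $(\m_s,t)$-adic completion of $\M$.
\end{itemize}

We write $\wh\M_x$ for the completion of a stalk at the maximal ideal. An element of $\wh\M_x$ \emph{converges} if it lies in $\M_x$. Faithful flatness and Krull's intersection theorem give two principles.

\begin{itemize}
\item[(F3)] If $A\subset B$ are finite modules over a Noetherian local ring, then $\wh A\cap B=A$.
\item[(F4)] If a section of the completion of $\M$ along a closed subspace converges at $x$, then it comes from a section of $\M$ near $x$.
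\end{itemize}

\subsection{Twisted complexes and differential modules}\label{smodel}

Let $\F$ be a foliation on $X$, and let $\omega_1,\dots,\omega_q$ be the images of a local basis of $N^*$. Put
$$J=\OO_X[[t]],\qquad I=(t),\qquad\A=\Omega^\bullet_X\otimes_{\OO_X}J.$$
Filter $\A$ by giving weight one to the $t_i$ and to $1$-forms. Given a differential on $\A$, a \emph{twisted complex} is a dg-module whose underlying graded module is $\A\otimes_\C V$, with $V$ a finite dimensional graded vector space of weight zero. The next lemma is an analytic form of \cite[Props. 1.5.1 and 3.1.3]{TV}.

\begin{lem}\label{lmodel}
Locally on $X$, the de Rham differential extends to a continuous differential $d$ on $\A$, with $dt_i\equiv\omega_i$ modulo $I$, such that $(\A,d)$ represents $\DR(\F)$. Perfect crystals are locally the same as twisted complexes, with mapping complexes $\mathcal Hom_\A$.
\end{lem}

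\begin{proof}
Let $A$ be the complete filtered cdga of derived sections of $\DR(\F)$ over a small polydisc $U$. By Cartan's Theorem B, $\mathrm{gr}\,A$ is quasi-isomorphic to the semi-free $\Omega^\bullet(U)$-algebra $\Omega^\bullet(U)[t]$ with differential $t_i\mapsto\omega_i$. Choose a filtered $\Omega^\bullet(U)$-algebra map $\phi:\A(U)\to A$ inducing such a quasi-isomorphism, and start with $dt_i=\omega_i$.

Suppose that $c_i=d^2t_i$ and $e_i=(d\phi-\phi d)t_i$ have filtration $\geq p$; initially $p=2$. Modulo filtration $p+1$ we have $dc_i\equiv0$ and $de_i\equiv-\phi(c_i)$. The cone of $\mathrm{gr}\,\phi$ is acyclic, so there are $a_i,b_i$ of filtration $\geq p$ with $c_i\equiv da_i$ and $e_i\equiv db_i-\phi(a_i)$. Replacing $dt_i$ by $dt_i-a_i$ and $\phi(t_i)$ by $\phi(t_i)-b_i$ raises $p$ by one. In the limit $d^2=0$ and $\phi$ is a filtered quasi-isomorphism.

For a crystal $E$ the same induction applies, starting from a bounded complex of finite free modules representing $E(0)$. Conversely, a twisted complex is a perfect crystal by definition. The assertion on mapping complexes is checked on associated graded modules, which are semi-free.
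\end{proof}

For $\F=\F_f$ there is a global model. Take for $J$ the completion of $\OO_{X\times Y}$ along the graph of $f$, with its connection relative to $Y$. For $f=\mathrm{id}_Y$ this is a semi-free resolution of $\OO_Y$ by the formal Poincar\'e lemma, and the general case follows by pull-back. If $y$ denotes local coordinates on the factor $Y$, then
$$t=y-f,\qquad dt=-df.$$
The ring $J$ is flat over $\OO_Y$ through the horizontal functions $y$, as one sees on completions.

Fix a model $\A$. A \emph{differential module} is a coherent $J$-module $\M$ with an integrable connection $\nabla:\M\to\Omega^1_X\otimes\M$ compatible with $d$. More generally, consider a dg-module $Q=\Omega_X^\bullet\otimes P$, with $P$ a bounded graded coherent $J$-module. Write its differential as $\sum D_j$, where $D_j$ raises the form degree by $j$. Then $D_0$ is $J$-linear, and $D_1$ makes
$$\cH^i(Q):=H^i(P,D_0)$$
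a differential module. The functor $\cH^*$ is homotopy invariant and takes cones to long exact sequences. A morphism is a \emph{weak equivalence} if it is an isomorphism on $\cH^*$.

\begin{lem}\label{ldev}
\begin{enumerate}
\item For a twisted complex $E$, the functor $\mathcal Hom_\A(E,-)$ takes weak equivalences to quasi-isomorphisms.
\item Differential modules are equivalent to perfect crystals $E$ with $\cH^i(E)=0$ for $i\neq0$.
\item Let $\F=\F_f$. If each $\cH^i(E)$ is locally of the form $M\otimes_{\OO_Y}J$, with $M$ coherent on $Y$, then $E$ is nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The filtration by form degree is finite. It reduces us to the same statement for a bounded complex of finite free $J$-modules.

(2) The stalks of $J$ are regular, so a differential module $\M$ locally has a finite free resolution. Apply the induction of Lemma \ref{lmodel} to the filtration by form degree. This gives a weak equivalence $E\to\Omega^\bullet_X\otimes\M$ from a twisted complex generated in degrees $\leq0$. For two such resolutions, (1) gives $\mathcal Hom_\A(E,E')\simeq\mathcal Hom_\A(E,\Omega_X^\bullet\otimes\M')$. The latter complex lies in degrees $\geq0$, and its $0$-cocycles are the horizontal maps $\M\to\M'$. So the local resolutions glue, and define a fully faithful functor.

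Now let $E=\Omega_X^\bullet\otimes P$ be a twisted complex with $\cH^i(E)=0$ for $i<a$. Its quotient $Q$ by the dg-submodule $\Omega_X^\bullet\otimes(P^{<a}\oplus D_0P^{a-1})$ is weakly equivalent to it, and contains $\Omega_X^\bullet\otimes\cH^a(E)[-a]$ as a dg-submodule. If $E'$ resolves $\cH^a(E)$, then by (1) the map $E'[-a]\to Q$ lifts locally, up to homotopy, to $E$. The cone of the lift has the same $\cH^i$ as $E$ for $i>a$, and has $\cH^i=0$ for $i\leq a$. By (1) again, a twisted complex with $\cH^*=0$ is locally contractible. This proves essential surjectivity.

(3) By the previous paragraph, $E$ is locally a successive extension of shifts of the $\cH^i(E)$. A finite free resolution of $M$, tensored with $\A$, resolves $M\otimes J$. It is a finite complex of sums of trivial crystals.
\end{proof}

\subsection{Formal leaves}\label{sleaves}

Let $x_1,\dots,x_n$ be coordinates centred at $x\in X$. For a differential module $\M$, let $L_x\subset\wh\M_x$ be the set of horizontal elements. Taylor's operator $\sum(-1)^{|\alpha|}x^\alpha\nabla^\alpha/\alpha!$ is a projector onto $L_x$, and gives
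\begin{equation}\label{eformal}
\wh\M_x=L_x[[x_1,\dots,x_n]]=L_x\hot_\C\wh\OO_{X,x}.
\end{equation}
For $\M=J$ we get a ring $R=\C[[y_1,\dots,y_q]]$, where $y_i$ is the projection of $t_i$. In general $L_x$ is a finite $R$-module, and $\wh\M_x=L_x\otimes_R\wh J_x$.

Reduction modulo $I$ gives $\rho:R\to\wh\OO_{X,x}$. Put $\wh f_i=\rho(y_i)$. The elements $y_i-\wh f_i$ generate $I$, so the $d\wh f_i$ and the $\omega_i$ generate the same module. The derived fibre of $\wh f$ is the \emph{formal leaf} through $x$ (compare \cite[\S1.6]{TV}). It is \emph{reduced} if $\wh f_1,\dots,\wh f_q$ is a regular sequence generating a radical ideal. A submanifold is \emph{tangent} to $\F$ if the $\omega_i$ pull back to zero on it.

Outside $\Sing(\F)$, the map $\A\to\Omega_X^\bullet/(\omega_1,\dots,\omega_q)$ given by $t\mapsto0$ is a filtered quasi-isomorphism. Hence on that open set every holomorphic first integral has a unique horizontal lift to $J$.

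\begin{lem}\label{ldiv}
At a general point of a divisorial component of $\Sing(\F)$ there are coordinates $(u_1,\dots,u_q,z_1,\dots,z_{n-q})$ such that $\omega_i=\sum_jB_{ij}du_j$, the series $\wh f_i$ depend only on $u$, and $\det B$ is a unit times $u_1^m$ with $m\geq1$.
\end{lem}

\begin{proof}
The saturation of $\omega(N^*)$ is an integrable subbundle outside codimension two. The Frobenius theorem gives coordinates with $\omega=B\,du$, and then $\wh f$ depends only on $u$. Since $\det B$ and $\det(\partial\wh f/\partial u)$ differ by a formal unit, the ideal $(\det B)$ is stable under the $\partial/\partial z_j$. So its zero set is defined by an equation in $u$. At a smooth point we can take this equation to be $u_1=0$.
\end{proof}

\begin{prop}\label{pleaves}
\begin{enumerate}
\item If $\Sing(\F)$ has codimension $\geq2$, then locally $\F\simeq\F_f$ for a holomorphic map $f$ to $\C^q$.
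\item Conditions (2) and (3) of Theorem \ref{tA} are equivalent. They hold if and only if locally $\F\simeq\F_f$ with $f$ flat with reduced fibres.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is \cite[Cor. 2.3.4]{TV}; here is the argument in our model. By \cite[Thm. 3.1]{Ma}, a system $(\omega_1,\dots,\omega_q)$ which is formally generated by $q$ exact forms, and is singular in codimension $\geq2$, is generated by $df_1,\dots,df_q$ with $f_i$ holomorphic. The horizontal lifts $y_i$ of the $f_i$ extend across $\Sing(\F)$, by Hartogs' theorem applied to each coefficient. The part of $y_i-f_i$ linear in $t$ expresses $-df_i$ in the basis $\omega$, so these linear parts form an invertible matrix. We may therefore take $t=y-f$.

(2) In the situation of Lemma \ref{ldiv} both conditions fail. Indeed $\{u=0\}$ is tangent to $\F$, and a reduced leaf would force $(\wh f)=(u)$, hence an invertible Jacobian. So we may assume $\F=\F_f$. If an irreducible component of a fibre lies in $\Sing(\F)$, both conditions fail again, because it has dimension $\geq n-q$. Otherwise the fibres are generically smooth complete intersections of dimension $n-q$. They are then reduced, $f$ is flat, and both conditions hold.
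\end{proof}

\section{Convergence of horizontal sections}

We now show, in two situations, that differential modules for $\F_f$ locally come from the target of $f$.

\subsection{Formally trivial relative connections}

Deligne's theorem \cite[Thm. I.2.23]{De} says that, for a smooth morphism, a coherent sheaf with an integrable relative connection is locally the pull-back of a coherent sheaf on the base, which is recovered as the horizontal sections. Applying it modulo each power of $(t)$, we obtain the same statement over $\OO[[t]]$. Here is a version for singular fibres.

\begin{prop}\label{pconv}
Let $g:Z\to S$ be a flat morphism from a complex space to a complex manifold, whose fibre is reduced and Cohen--Macaulay at $x$. Let $s=g(x)$ and $\Lambda=(\OO_S[[t]])_s$. Let $\M$ be a coherent $\OO_Z[[t]]$-module with a $\C[[t]]$-linear integrable connection relative to $S$. Suppose that
$$\wh\M_x=H\otimes_{\wh\Lambda}\wh\OO_{Z,x}[[t]]$$
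for a finite $\wh\Lambda$-module $H$ of horizontal elements. Then $H\cap\M_x$ is the stalk of a coherent $\OO_S[[t]]$-module $\K$, with $\wh\K_s=H$ and $g^*\K\simeq\M$ near $x$.
\end{prop}

\begin{proof}
Let $\m$ be the maximal ideal of $\Lambda$, and $d$ the dimension of the fibre. If $d=0$ then $g$ is a local isomorphism, so assume $d\geq1$.

\emph{Step 1: a finite projection.} Lift a system of parameters of the fibre to functions $z_1,\dots,z_d$. Near $x$ the map $\pi=(g,z):Z\to S\times\C^d$ is finite and flat, say of degree $\mu$. The fibre is reduced, so the discriminant $\delta$ of $\pi$ is not identically zero on $\{s\}\times\C^d$. After a linear change of $z$, we may assume that $\pi$ is finite over a neighbourhood of the closed disc
$$\DD=\{s\}\times\{|z_1|\leq1,\ z_2=\dots=z_d=0\},$$
and that $\delta$ has no zero on $\DD$ outside the centre. Replace $\delta$ by a power, so that the $\delta\,\partial/\partial z_i$ lift to relative vector fields on $Z$. They define operators $D_i$ on $P=\pi_*\M$.

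Put $G=P/(z)P$, a coherent $\OO_S[[t]]$-module. At the centre of $\DD$, both $P$ and the pull-back of $G$ have completion isomorphic to $H^\mu[[z]]$. Finite modules over a Noetherian local ring with isomorphic completions are isomorphic. After rescaling $z$, we may therefore identify $P$ with the pull-back of $G$ near $\DD$. In particular $\wh\M_x=\wh G_s[[z]]$.

The joint kernel of the $D_i$ in $\wh\M_x$ is $H$. To see this, it suffices to show that the joint kernel in $Q\otimes_{\wh\Lambda}\wh\OO_{Z,x}[[t]]$ is $Q$ whenever $Q$ has finite length. By flatness we may take $Q=\C$. Let $h$ be a formal function on the fibre, killed by the $D_i$, with $h(x)=0$. The traces to $\C[[z]]$ of its positive powers are constant and vanish at the origin. So $h$ is nilpotent, hence zero.

\emph{Step 2: solutions near the boundary circle.} Near $\partial\DD$ the map $\pi$ is \'etale, so $P$ has a non-singular integrable connection relative to $S$. By Deligne's theorem its horizontal sections form a locally constant sheaf on $\partial\DD$. Restriction to $z=(1,0,\dots,0)$ identifies the stalk with $G_s$. Let $T\in\mathrm{Aut}_\Lambda(G_s)$ be the monodromy. Then $N=\ker(T-1)$ is the module of horizontal sections near $\partial\DD$. It is finite over $\Lambda$, and $\wh N$ is the kernel of $T-1$ on $\wh G_s$.

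Choose a finite presentation of $G$. A section of $P$ near $\partial\DD$ lifts to the free module on the product of a ball in $S$, an annulus and a polydisc. Its Laurent coefficients in $z$ are well defined in $G_s$. This gives $\Lambda$-linear maps
$$c_\nu:N\longrightarrow G_s,\qquad\nu\in\mathbb Z\times\mathbb N^{d-1}.$$
Let $N_+$ be the intersection of the kernels of the $c_\nu$ with $\nu_1<0$. As $\mathrm{Hom}_\Lambda(N,G_s)$ is Noetherian, these $c_\nu$ are linear combinations of finitely many of them. Consequently
\begin{equation}\label{efinite}
\wh N_+=\{e\in\wh N:\ \wh c_\nu(e)=0\text{ whenever }\nu_1<0\}.
\end{equation}
Define $c:\wh N_+\to\wh\M_x$ by $c(e)=\sum\wh c_\nu(e)z^\nu$. For $e\in N_+$ this series converges, since it is the image of the non-negative part of a convergent Laurent series.

For each $k$, an element $e\in\wh N$ determines a horizontal section of the vector bundle $P/\m^kP$ near $\partial\DD$. Its Laurent coefficients are the $\wh c_\nu(e)$ modulo $\m^k$. If $e\in\wh N_+$, this section extends over $\DD$, is still killed by the $D_i$, and has Taylor series $c(e)$ modulo $\m^k$. So $c$ is injective, and its image lies in $H$ by Step 1.

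\emph{Step 3: the image of $c$ is $H$.} Let $\mathfrak n=(\m,z_2,\dots,z_d)$. The sheaf $P/\mathfrak n^kP$ is a vector bundle on a neighbourhood of $\DD$ in the $z_1$-line. The operator $\delta^{-1}D_1$ is a meromorphic connection on it, with no pole outside $0$. Over $\C((z_1))$, the hypothesis and flatness show that this connection is a successive extension of copies of $\wh\OO_{C,x}[1/z_1]$, where $C$ is the inverse image of the $z_1$-line. That algebra is a product of fields $\C((z_1^{1/r}))$. So the singularity is regular, and formal solutions converge and extend over $\DD$.

Let $h\in H$. By the above, $h$ modulo $\m^k$ is a power series in $z_2,\dots,z_d$ whose coefficients are holomorphic near $\DD$. It is killed by all the $D_i$, by the identity theorem. Along $\partial\DD$ the connection is non-singular, so this series converges there to a single-valued horizontal section of $P/\m^kP$. Its Laurent coefficients are the Taylor coefficients of $h$. As $k$ varies, the values at $z=(1,0,\dots,0)$ define an element $e\in\wh N$. By \eqref{efinite} we have $e\in\wh N_+$, and $c(e)=h$.

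\emph{Step 4.} Let $\K$ be a coherent module with stalk $c(N_+)$. The map $g^*\K\to\M$ is an isomorphism on completions at $x$, hence near $x$. The algebra $(\OO_Z[[t]])_x/(z)$ is free over $\Lambda$, with $1$ in a basis. This gives a retraction $\M_x\to\K_s$ whose completion is the identity on $H$. Hence $H\cap\M_x=\K_s$.
\end{proof}

\subsection{Reduced leaves}

\begin{thm}\label{tred}
Let $f:X\to Y$ be a map of complex manifolds which is flat at $x$, with reduced fibre at $x$. Near $x$, every differential module $\M$ for $\F_f$ is isomorphic to $M\otimes_{\OO_Y}J$ with $M$ coherent. Its horizontal germs at $x$ are the elements of $M_{f(x)}$.
\end{thm}

\begin{proof}
Choose coordinates on $Y$ centred at $f(x)$. The ring $J$ contains two copies of them: $v=f$, and the horizontal functions $y=v+t$. Since $dt=-df$, the connection induced by $\nabla$ relative to $f$ is linear over $\OO_Y[[t]]$, where $\OO_Y$ acts through $v$. By \eqref{eformal}, Proposition \ref{pconv} applies with $\wh\Lambda=R[[v]]$ and $H=L_x[[v]]$. It gives $\M=f^*\K$ with $\K_0=H\cap\M_x$.

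Let $\partial_j$ be the $R$-linear operator $\partial/\partial v_j$ on $H$. For $k\in\K_0$ we have $\nabla k=\sum df_j\otimes\partial_jk$. The map $\M_x^q\to(\Omega^1_X\otimes\M)_x$ defined by the $df_j$ is injective, by \eqref{eformal} and because $f$ is generically a submersion. By (F3), each $\partial_jk$ converges. Thus the $\partial_j$ preserve $\K_0$, and define an integrable connection on $\K$ near $0$, with $\partial_jt_i=-\delta_{ij}$.

The operator $\sum t^\alpha\partial^\alpha/\alpha!$ converges $t$-adically on $\K$. It is a projector onto the sheaf $M$ of horizontal sections, with kernel $(t)\K$. So $M$, with $\OO_Y$ acting through $y$, is isomorphic to the coherent sheaf $\K/(t)\K$. Its completion at $0$ is $L_x$. Hence $M\otimes J\to\M$ is an isomorphism on completions, and so near $x$. A horizontal germ of $\M$ lies in $L_x\cap\M_x\subset\K_0$, and hence in $M_0$.
\end{proof}

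\subsection{Proper fibrations}

Let $f:X\to Y$ be a surjective morphism of smooth proper varieties.

\begin{df}\label{dmult}
The morphism $f$ \emph{has no multiple fibres} if the following holds for every prime divisor $\Delta\subset Y$ and every connected component $\Phi$ of the fibre over a general point of $\Delta$: the multiplicities in $f^*\Delta$ of the components meeting $\Phi$ have greatest common divisor $1$.
\end{df}

\begin{thm}\label{tfib}
If $f$ has no multiple fibres, then every differential module for $\F_f$ defined on all of $X^h$ is locally isomorphic to $M\otimes_{\OO_Y}J$ with $M$ coherent.
\end{thm}

The finite part of the Stein factorization of $f$ is unramified in codimension one, because each ramification index divides the corresponding multiplicities. By purity it is \'etale. So we may assume that $f$ has connected fibres.

Fix a differential module $\M$, a point $0\in Y$ and coordinates centred there, and put $\Phi=f^{-1}(0)$. Let $U$ be a small ball around $0$, so that $\Phi\subset X_U=f^{-1}(U)$ is a homotopy equivalence. The proof needs three lemmas. The first is a standard variant of \cite[Lemma 1.5]{No}.

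\begin{lem}\label{lnori}
The fundamental group of a general fibre over $U$ surjects onto $\pi_1(X_U)$.
\end{lem}

\begin{proof}
Let $U^\circ\subset U$ be the complement of a divisor of $Y$ containing the critical values. The map $\pi_1(X_{U^\circ})\to\pi_1(X_U)$ is surjective. So the image of the fundamental group of a fibre is normal, and the quotient of $\pi_1(X_U)$ by it is a quotient of $\pi_1(U^\circ)$. The latter group is generated by meridians around divisors $\Delta$. A component of $f^*\Delta$ of multiplicity $m$ which dominates $\Delta$ kills the $m$-th power of such a meridian. These multiplicities have greatest common divisor $1$.
\end{proof}

The second lemma is a form of the correspondence between crystals and local systems on a singular analytic space, which goes back to Deligne. We include a proof. Let $\wh\OO_\Phi$ be the completion of $\OO_X$ along $\Phi$.

\begin{lem}\label{llocsys}
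The modules $L_x$, for $x\in\Phi$, are the stalks of a locally constant sheaf $L$ on $\Phi$. The $(f,t)$-adic completion of $\M$ is $L\hot_\C\wh\OO_\Phi$.
\end{lem}

\begin{proof}
We have $J/(y)^k=\wh\OO_\Phi[y]/(y)^k$. So $\N=\M/(y)^k\M$ is a coherent $\wh\OO_\Phi$-module with integrable connection, and it is locally free by \eqref{eformal}. It suffices to show that $\N$ locally has a horizontal basis. We can then pass to the limit over $k$, because $\Phi$ is locally contractible.

Choose a smooth modification $p:X'\to X$ such that $\Phi'=p^{-1}(\Phi)$ is a hypersurface. Theorem \ref{tred}, applied to a reduced local equation of $\Phi'$, shows that $p^*\N$ locally has a horizontal basis. The resulting local system on $\Phi'$ is trivial on $p^{-1}(x)$, where the bundle and its connection are pulled back from a point. By properness it is trivial over the inverse image of a neighbourhood of $x$. Its sections descend to $\N$, since $p_*\wh\OO_{\Phi'}=\wh\OO_\Phi$ by the comparison theorem of \cite{Ba}.
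\end{proof}

\begin{lem}\label{lmono}
For $x\in\Phi$, the monodromy action of $\pi_1(\Phi,x)$ on $\wh\M_x=L_x\hot\wh\OO_{X,x}$ preserves $\M_x$.
\end{lem}

\begin{proof}
If the general fibre is a point, $\pi_1(\Phi)$ is trivial by Lemma \ref{lnori}. Otherwise there are a smooth proper variety $B$, a flat proper family $g:\cC\to B$ of connected nodal curves with a section $\sigma$, and a morphism $\ev:\cC\to X$, with the following properties.
\begin{itemize}
\item The map $p=\ev\circ\sigma$ is surjective, and $f\circ\ev=f\circ p\circ g$.
\item For general $b$, the group $\pi_1(\cC_b)$ surjects onto the fundamental group of the fibre of $f$ through $p(b)$.
\end{itemize}
Indeed, replace $X$ by a smooth projective modification, which does not change the fundamental group of the general fibre. Cut the fibres by general hyperplanes to obtain curves, and mark a point on them. The second property holds by the Lefschetz theorem. By properness of the stack of pointed stable maps \cite{BM}, Chow's lemma and resolution of singularities, this family extends over a smooth proper base after a generically finite base change.

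Let $b\in p^{-1}(x)$. The restriction of $\cC$ to a small ball around $b$ retracts onto $\cC_b$, maps to $X_U$, and contains general curves of the family. By Lemma \ref{lnori}, $\pi_1(\cC_b,\sigma(b))\to\pi_1(\Phi,x)$ is surjective.

Apply Proposition \ref{pconv} to $\ev^*\M$ at each $c\in\cC_b$, with $H_c=L_{\ev(c)}\hot\wh\OO_{B,b}$. The elements of $H_c$ that converge at $c$ form a finite module $K_c$ over $(\OO_B[[t]])_b$, with completion $H_c$. The $H_c$ form a locally constant sheaf on $\cC_b$. By Lemma \ref{llocsys} and (F4), generators of $K_c$ converge at all $c'$ near $c$. So $K_c\subset K_{c'}$, and equality holds because the completions agree. Therefore $K_{\sigma(b)}$ is stable under $\pi_1(\Phi,x)$. Pulling back by $\sigma$ identifies $K_{\sigma(b)}$ with $(p^*\M)_b$.

Let $e\in\M_x$ and $\gamma\in\pi_1(\Phi,x)$. We have shown that the pull-back of $\gamma e$ converges at every point of $p^{-1}(x)$. By (F2) and (F4) it lies in $(p_*p^*\M)_x$. The map $\M_x\to(p_*p^*\M)_x$ is injective by \eqref{eformal}, since $p$ is generically a submersion. By (F3), $\gamma e\in\M_x$.
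\end{proof}

\begin{proof}[Proof of Theorem \ref{tfib}]
By Lemma \ref{lmono} and (F4), the locally constant sheaf of monodromy groups of $L$ acts on the germ of $\M$ along $\Phi$ by horizontal automorphisms. The parallel transports from a base point $x$ form a torsor under this sheaf. Twist $\M$ by this torsor. As $\Phi$ is compact, we obtain a differential module $\M'$ on $X_U$, after shrinking $U$. It is locally isomorphic to $\M$ along $\Phi$, and its local system is constant with value $L_x$.

Put $\K=f_*\M'$, and write $v=f$ as before. By (F2), Lemma \ref{llocsys} and the equality $f_*\OO_X=\OO_Y$, the module $\K$ is coherent over $\OO_U[[t]]$ and $\wh\K_0=L_x[[v]]$. Hence $f^*\K\to\M'$ is an isomorphism on the completions at all points of $\Phi$, and so near $\Phi$.

The map $\K_0^q\to f_*(\Omega^1_X\otimes\M')_0$ given by the $df_j$ is injective. By (F3), the operators $\partial/\partial v_j$ on $L_x[[v]]$ preserve $\K_0$. The last paragraph of the proof of Theorem \ref{tred} now gives $\M'\simeq M\otimes J$ near $\Phi$.
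\end{proof}

\section{Non-nilpotent crystals}

In this section we prove that a foliation with a non-reduced leaf has a non-nilpotent crystal on some open set. We view differential modules as crystals by Lemma \ref{ldev}.

\subsection{An obstruction to nilpotency}

\begin{lem}\label{lobs}
Let $\B$ be the quotient of $J$ by an ideal generated by finitely many horizontal sections, and suppose that $\B_x$ is a domain. Let $\M$ be a differential module which is a $\B$-module and is nilpotent near $x$.
\begin{enumerate}
\item If $\M_x$ is non-zero and free over $\B_x$, it has a non-zero horizontal element.
\item If $\M_x$ is a torsion $\B_x$-module, it is killed by a non-zero horizontal element of $\B_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be the fraction field of the ring of horizontal elements of $\B_x$, and denote the corresponding localization by a subscript $K$. In the abelian category of $\B_{x,K}$-modules with connection, the endomorphism ring of $\B_{x,K}$ is the field $K$. By Ringel's simplification \cite[\S1.2]{Ri}, the finite successive extensions of an object whose endomorphism ring is a field form a subcategory closed under kernels, cokernels and extensions.

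Consider the twisted complexes $E$ for which all $\cH^i(E\otimes_J\B)_{x,K}$ lie in this subcategory. They form a thick subcategory containing $\A$, so they include the nilpotent ones. Taking for $E$ a resolution of $\M$, and $i=0$, we find that $\M_{x,K}$ is a successive extension of copies of $\B_{x,K}$. Both assertions follow by clearing denominators.
\end{proof}

A closed form $\alpha\in\Omega^1_X\otimes\B$ defines a differential module $(\B,d-\alpha)$. If $G$ is a formal primitive of $\alpha$, its formal horizontal sections are the $\exp(G)r$, with $r\in\wh\B_x$ horizontal.

\begin{ex}\label{ebasic}
Let $f(w,v_2,\dots,v_q)=(w^m,v_2,\dots,v_q)$ with $m\geq2$, so that $t_1=y_1-w^m$. Let $a(w)$ be holomorphic with $a(0)\neq0$. For any constants $c_j$, the form $\alpha=\sum_jc_jt_1^ja(w)\,dw$ is a closed section of $\Omega^1\otimes J$. It has the formal primitive
$$G=\sum_jc_j\int_0^w(y_1-s^m)^ja(s)\,ds.$$
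Let $g(w)$ be the value of $G$ at $t=0$. The coefficient of $w^{mj+1}$ in $g$ is a non-zero multiple of $c_j$ plus a combination of $c_0,\dots,c_{j-1}$. Choose the $c_j$ so that it equals $j!$. Then $g(w)-g(\zeta w)$ diverges, where $\zeta=\exp(2\pi i/m)$. Comparing the values at $w$ and $\zeta w$, we conclude that
\begin{equation}\label{ediverge}
\exp(g(w))\,r(w^m)\ \text{ diverges for every non-zero formal series }r.
\end{equation}
\end{ex}

\subsection{Divisorial singularities}

In this case $\F$ is not assumed to have holomorphic first integrals.

\begin{prop}\label{pdiv}
Near a general point $x$ of a divisorial component of $\Sing(\F)$, there is a non-nilpotent line bundle crystal.
\end{prop}

\begin{proof}
Use the coordinates of Lemma \ref{ldiv}. Let $\m$ be the maximal ideal of $\wh\OO_{X,x}$, and $\C[u]_i$ the space of forms of degree $i$.

\emph{Step 1: choice of polynomials.} Let $A_i\subset\C[u]_i$ be the space of forms lying in $\rho(R)+\m^{i+1}$. The Jacobian of $\wh f$ vanishes at $x$, so after a linear change of the $y_i$ we have $\wh f_1\in\m^2$. Hence
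$$\sum_{i<l}\dim A_i\leq\#\{\beta\in\mathbb N^q:\ 2\beta_1+\beta_2+\dots+\beta_q<l\}\sim\frac{l^q}{2\,q!}.$$
So $\dim A_i\leq\frac23\dim\C[u]_i$ for infinitely many $i$.

Fix $j$ and $p$. The forms $g\in\C[u]_l$ such that $gh\in A_{l+p}$ for some non-zero $h\in\C[u]_p$ make up a set of dimension at most $\dim A_{l+p}+\dim\C[u]_p-1$. For suitable large $l$ this is less than $\dim\C[u]_{l-j}$. Let $(p_j)_{j\geq1}$ take every value in $\mathbb N$ infinitely often. We can then choose forms $g_j\in u_1^j\C[u]$, of degrees $l_j$, such that
\begin{equation}\label{echoice}
g_jh\notin A_{l_j+p_j}\quad\text{for all non-zero }h\in\C[u]_{p_j}.
\end{equation}

\emph{Step 2: a family of crystals.} Outside $u_1=0$, the first integral $g_j$ has a horizontal lift $G=\sum G_k$, with $G_k$ homogeneous of degree $k$ in $t$. Let $\theta_i$ be the combinations of the $\partial/\partial u_l$ dual to the $\omega_i$. They have poles of order at most $m$ along $u_1=0$. The equation $\langle\theta_i,dG\rangle=0$ reads
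$$\frac{\partial G}{\partial t_i}=-\theta_i(G)-\sum_l\langle\theta_i,dt_l-\omega_l\rangle\frac{\partial G}{\partial t_l},$$
where $\theta_i$ acts on coefficients and $dt_l-\omega_l\in I\Omega^1_X$. By induction, $G_k$ is meromorphic and vanishes to order at least $j-k(m+1)$ along $u_1=0$.

Put $k_j=\lfloor j/(2m+2)\rfloor$ and $b_j=\sum_{k\leq k_j}G_k$. On a neighbourhood of $x$ independent of $j$ we have
$$b_j\in u_1^{\lceil j/2\rceil}J,\qquad b_j\equiv g_j\bmod I,\qquad db_j\in I^{k_j}\Omega^1_X.$$
For any sequence $c=(c_j)$ of complex numbers, $\alpha_c=\sum c_j\,db_j$ therefore converges $I$-adically to a closed form, with formal primitive $\sum c_jb_j$. Put $g_c=\sum c_jg_j$.

Suppose that all the line bundle crystals $(J,d-\alpha_c)$ are nilpotent. The map $\rho$ is injective, since $\wh f$ has generic rank $q$. So Lemma \ref{lobs}(1) gives, for every $c$, a non-zero convergent series $h$ with $\exp(-g_c)h\in\rho(R)$.

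\emph{Step 3: a Baire argument.} Give sequences and power series the topology of coefficientwise convergence. The subspace $\overline R=\bigcap_l(\rho(R)+\m^l)$ is closed. For integers $p\geq0$ and $C\geq1$, let $S_{p,C}$ be the set of series $h$ of order $p$ whose coefficients satisfy $|h_\beta|\leq C^{|\beta|+1}$ and whose initial form $\mathrm{in}(h)$ has norm $\geq1/C$. These sets are compact, and they cover the non-zero convergent series. Hence the sets
$$V_{p,C}=\{c:\ \exp(-g_c)h\in\overline R\text{ for some }h\in S_{p,C}\}$$
are closed and cover the space of sequences. By Baire's theorem, some $V_{p,C}$ has an interior point $c$. It then contains the whole $j$-th coordinate line through $c$, for some $j$ with $p_j=p$.

So for every $\lambda\in\C$ there is $h_\lambda\in S_{p,C}$ with $\exp(-g_c-\lambda g_j)h_\lambda\in\overline R$. This gives
$$\exp(-g_c)h_\lambda-\lambda g_j\,\mathrm{in}(h_\lambda)\in\rho(R)+\m^{l_j+p+1}.$$
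Divide by $\lambda$, and let $\lambda\to\infty$ along a sequence for which $h_\lambda$ converges. We obtain a non-zero form $h$ of degree $p$ with $g_jh\in\rho(R)+\m^{l_j+p+1}$. It depends only on $u$, since $\rho(R)\subset\C[[u]]$. This contradicts \eqref{echoice}.
\end{proof}

\subsection{Non-reduced fibres}

Let $f:X\to\C^q$ be holomorphic and generically a submersion.

\begin{prop}\label{pexcess}
If $f$ is not flat, then $\F_f$ has a non-nilpotent crystal on some open set.
\end{prop}

\begin{proof}
We have $q\geq2$, and we may assume that $f^{-1}(0)$ has a component $Z$ of dimension $>n-q$. The blow-up of the ideal $(f)$ lies in $X\times\PP^{q-1}$. Its exceptional divisor has dimension $n-1$, so it does not contain $Z\times\PP^{q-1}$. After a linear change of coordinates, it misses $(x,[1:0:\dots:0])$ for some $x\in Z$. Thus there is a form $P$ of some degree $a$ with $P(1,0,\dots,0)=1$ and $P(f)\in\m_x(f)^a$. By Nakayama's lemma, near $x$ we have
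\begin{equation}\label{ereduction}
(f)^a=(f_2,\dots,f_q)(f)^{a-1}.
\end{equation}

Choose $\phi_2,\dots,\phi_q\in y_1^2\C[[y_1]]$ so that the ideal $\p=(y_i-\phi_i(y_1))_{i\geq2}$ of $R$ contains no non-zero convergent series. For this, following Osgood's example, take algebraically independent convergent series $h_2,\dots,h_q$ in one variable vanishing at $0$. Put $\phi_i=y_1h_i(\psi(y_1))$, with $\psi$ divergent and $\psi(0)=0$. If $r\neq0$ converges, then $r(y_1,y_1h_2(s),\dots,y_1h_q(s))$ is a non-zero convergent series in $(y_1,s)$. So it has no divergent root $s=\psi(y_1)$.

The ideals $\p_N=\p+(y)^N$ are generated by polynomials. Let $\phi_i^N$ be the truncation of $\phi_i$ at order $N$. At points of $f^{-1}(0)$, \eqref{ereduction} and Nakayama's lemma give $(f)^a\subset(f_i-\phi_i^N(f_1))_{i\geq2}$. It follows that $\p_NJ+I^k$ is independent of $N$ for $N\geq ak$. The quotients of $J$ by these ideals form an adic system. By (F1) its limit is a differential module $\M$, and $L_x=R/\p$.

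The module $\M_x$ is torsion over $J_x$. If $\M$ were nilpotent, Lemma \ref{lobs}(2) would give a non-zero $r\in\p$ with $r\circ f$ convergent. For a generically submersive map germ $f$, convergence of $r\circ f$ implies convergence of $r$ \cite{Ga,EH}. This contradicts the choice of $\p$.
\end{proof}

\begin{prop}\label{pnonred}
If $f$ is flat and has a non-reduced fibre, then $\F_f$ has a non-nilpotent crystal on some open set.
\end{prop}

\begin{proof}
The fibres are Cohen--Macaulay, so we may assume that $f^{-1}(0)$ is non-reduced along a whole component $Z$. By the theorems of Sard and Fubini, we may also assume that almost every point of the $y_1$-axis is a regular value. Then $V=\{f_2=\dots=f_q=0\}$ is a generically smooth complete intersection, hence reduced, and $Z$ is a divisor in $V$.

Take a general point $x\in Z$. Near $x$, the zero set of $f_1$ on $V$ is $Z$, and $V\setminus Z$ is smooth. The normalizations of the branches of $V$ are smooth, and on each of them the reduced inverse image of $Z$ maps isomorphically to $Z$. On the $i$-th branch we can write $f_1=s_i^{e_i}$, with $s_i$ a coordinate.

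We have $\sum e_i\geq2$. Otherwise $f_1$, together with functions extending coordinates on $Z$, would be coordinates on the unique branch. Then $V$ would be smooth and the fibre reduced.

Let $\xi\in\OO_V[1/f_1]$ be equal to $s_1$ on the first branch and to $0$ on the others. Since $\sum e_i\geq2$, there are holomorphic arcs $\gamma_+,\gamma_-$ in $V$ through $x$ with
$$f_1\circ\gamma_+=f_1\circ\gamma_-\neq0,\qquad\xi\circ\gamma_+\neq\xi\circ\gamma_-.$$

Put $\B=J/(y_2,\dots,y_q)$, so that $\B/I=\OO_V$. The polynomial $T(T^{e_1}-y_1)$ is separable once $y_1$ is inverted. So its root $\xi$ lifts uniquely to a root $\xi_k\in(\B/I^k)[1/y_1]$. Differentiating the equation gives $d\xi_k=0$ modulo $I^{k-1}$. On a fixed relatively compact Stein neighbourhood of $x$, multiply $\xi_k$ by a large power of $y_1$, lift it to $\B$, and multiply again by a large power of $y_1$. We get sections $b_k\in y_1^k\B$ with
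$$db_k\in I^{k-1}(\Omega^1_X\otimes\B),\qquad b_k\equiv f_1^{n_k}\xi\bmod I,$$
where the $n_k$ are strictly increasing.

The form $\alpha=\sum n_k!\,db_k$ is a closed section of $\Omega^1_X\otimes\B$. Its formal primitive $\sum n_k!\,b_k$ reduces modulo $I$ to $\phi(f_1)\xi$, where $\phi(s)=\sum n_k!\,s^{n_k}$ diverges. If $(\B,d-\alpha)$ were nilpotent, Lemma \ref{lobs}(1) would give a non-zero $r\in\C[[y_1]]$ such that $\exp(\phi(f_1)\xi)\,r(f_1)$ converges on $V$. Dividing its restrictions to the two arcs, we would find that
$$\phi(f_1\circ\gamma_+)\,(\xi\circ\gamma_+-\xi\circ\gamma_-)$$
converges. This is impossible, since $\phi$ diverges.
\end{proof}

\section{The Riemann--Hilbert correspondence}

We recall two results of To\"en and Vezzosi. On a smooth proper variety, analytification is an equivalence on perfect crystals \cite[Prop. 3.2.1]{TV}. On any complex manifold, $RH$ is an equivalence from nilpotent crystals to $\Perf(\OO_\F)$ \cite[proof of Thm. 4.2.1]{TV}. Consequently \emph{$RH$ is an equivalence $\Perf(\F)\simeq\Perf(\OO_\F)$ if and only if every perfect crystal is nilpotent}. Indeed, if it is an equivalence, every crystal has the same image as a nilpotent one and is therefore isomorphic to it.

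\subsection{The local criterion}

\begin{thm}\label{tlocal}
For a foliation $\F$ on a complex manifold, conditions (1), (2) and (3) of Theorem \ref{tA} are equivalent.
\end{thm}

\begin{proof}
Conditions (2) and (3) are equivalent by Proposition \ref{pleaves}. If they hold, then locally $\F\simeq\F_f$ with $f$ flat with reduced fibres. Theorem \ref{tred} and Lemma \ref{ldev}(3) show that every perfect crystal on an open set is nilpotent.

Suppose that they fail. If $\Sing(\F)$ has a divisorial component, apply Proposition \ref{pdiv}. Otherwise $\F$ is locally of the form $\F_f$, and some such $f$ is not flat or has a non-reduced fibre. Apply Proposition \ref{pexcess} or Proposition \ref{pnonred}.
\end{proof}

\begin{cor}\label{cproper}
Let $\F$ be an algebraic foliation of codimension $q$ on a smooth proper variety. Suppose that its formal leaves are reduced, which is the case if $\Sing(\F)$ has codimension $\geq q+1$. Then $RH$ is an equivalence
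$$\Perf(\F)\simeq\Perf(\OO_{\F^h}).$$
Moreover, $H^0\circ RH$ identifies the crystals whose underlying complex is a coherent sheaf in degree $0$ with the locally finitely presented modules over the sheaf $H^0(\OO_{\F^h})$.
\end{cor}

\begin{proof}
The bound on the codimension implies condition (3). The equivalence follows from Theorem \ref{tlocal} and GAGA.

For the last assertion, write locally $\F^h=\F_f$ with $f$ flat with reduced fibres. By flatness, $\mathrm{Tor}^J_i(M\otimes J,\OO_X)=0$ for $i>0$. So $H^i(E(0))=\cH^i(E)/I\cH^i(E)$, and the crystals in question are the differential modules. By Theorem \ref{tred}, $H^0(\OO_{\F^h})=f^{-1}\OO_Y$, and taking horizontal sections is inverse to $-\otimes_{f^{-1}\OO_Y}J$.
\end{proof}

\subsection{Algebraically integrable foliations}

\begin{thm}\label{tglobal}
Let $f:X\to Y$ be a surjective morphism of smooth proper varieties, and $\F=\F_f$. Then $RH$ is an equivalence $\Perf(\F)\simeq\Perf(\OO_{\F^h})$ if and only if $f$ has no multiple fibres. In that case it restricts to $\Vect(\F)\simeq\Vect(\OO_{\F^h})$. The condition holds if $\Sing(\F)$ has codimension $\geq2$.
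\end{thm}

\begin{proof}
If $f$ has no multiple fibres, every perfect crystal is nilpotent, by Theorem \ref{tfib} and Lemma \ref{ldev}(3). A vector bundle crystal is a differential module which is locally free over $J$. The corresponding sheaf $M$ is then locally free, so the crystal is locally trivial. This gives the statement on $\Vect$. The last assertion holds because a component of $f^*\Delta$ of multiplicity $\geq2$ lies in $\Sing(\F)$.

Conversely, suppose that Definition \ref{dmult} fails for $\Delta$, a general point $0\in\Delta$ and a connected component $\Phi$ of $f^{-1}(0)$, with common divisor $m\geq2$. Choose algebraic local coordinates $v$ at $0$ with $\Delta=\{v_1=0\}$, and a small polydisc $U$. Let $W\subset Y$ be the irreducible curve which coincides in $U$ with the $v_1$-axis. Let $X_1$ be the connected component of $X_U$ containing $\Phi$.

The divisor of $f_1$ on $X_1$ is divisible by $m$. So the normalization $X_2$ of $\{w^m=f_1\}$ is an \'etale cover of $X_1$ of degree $m$. It maps to the ramified cover $U'=\{w^m=v_1\}$ of $U$. Take the module $(J,d-\alpha)$ of Example \ref{ebasic} on $U'$, with $a=1$. Pull it back to $X_2$, push it forward to $X_1$, and reduce modulo $(y_2,\dots,y_q)$. This gives a differential module $\M$ on $X_1$, supported over $W$.

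The cover $U'\to U$ is \'etale outside $\Delta$. So outside $\Phi$ we have $\M=M\otimes J$, where $M$ is a vector bundle of rank $m$ on the punctured disc $(W\cap U)\setminus\{0\}$. Such a bundle is trivial. We can therefore glue $\M$ to the differential module $\OO_W^m\otimes J$ on $X^h\setminus\Phi$. By GAGA the result is an algebraic perfect crystal.

The map $X_1\to U$ is proper and surjective. So there is a holomorphic arc in $f^{-1}(W)$ through some $x\in\Phi$ which is not contained in $\Phi$. Near $x$, the module $\M$ is a sum of $m$ free modules of rank one over $\B=J/(y_2,\dots,y_q)$, one for each branch of $w$. Suppose that one of them has a non-zero horizontal germ. Restricting it to the arc and setting $t=0$, we find that some $\exp(g(w))r(w^m)$ with $r\neq0$ converges in the parameter of the arc, hence in $w$. This contradicts \eqref{ediverge}. By Lemma \ref{lobs}(1), the crystal is not nilpotent.
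\end{proof}

\subsection{Examples}

\subsubsection{Optimality of the bound.} The following examples complete the proof of Theorem \ref{tB}.

\begin{prop}\label{psharp}
For every $q\geq1$ there is an algebraic foliation of codimension $q$ on a smooth projective variety of dimension $2q-1$, with singular locus of codimension $q$, which has a non-nilpotent algebraic perfect crystal. For $q=1$ this crystal is a line bundle.
\end{prop}

\begin{proof}
Let $C$ be a smooth projective curve of genus $\geq2$. Choose holomorphic forms $\eta,\eta'$ on $C$ such that $\eta$ has a simple zero at a point $p$ and $\eta'(p)\neq0$. Let $A$ be an abelian variety of dimension $q-1$, with a basis of invariant forms $dz_2,\dots,dz_q$. The product $\PP^{q-1}\times\mathrm{Jac}(C)\times A$ carries a smooth foliation of codimension $q$, whose leaves lie in the fibres over the points $[u_1:\dots:u_q]$ and are defined there by
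$$u_1\eta+u_2\,dz_2+\dots+u_q\,dz_q=0.$$
Let $\F$ be its pull-back to $X=\PP^{q-1}\times C\times A$ by the Abel--Jacobi map. It is quasi-smooth and rigid by \cite[\S1.3.5]{TV}. Its singular locus is $\{[1:0:\dots:0]\}\times\{\eta=0\}\times A$, which has codimension $q$.

On the whole chart $u_1=1$, a model for $\F$ is given by
$$dt_1=-\eta-\sum_{i\geq2}y_i\,dz_i,\qquad dt_i=-du_i,\qquad y_i=u_i+t_i\quad(i\geq2).$$
Indeed, before pull-back these formulas define a semi-free filtered resolution of the leafwise de Rham algebra. The sheaf $\B=J/(y_2,\dots,y_q)$ has compact support in this chart, and $dt_1=-\eta$ in $\Omega^1_X\otimes\B$. So $\alpha=\sum c_jt_1^j\eta'$ is closed for any constants $c_j$. The crystal $(\B,d-\alpha)$ extends by zero to $X^h$, and it is algebraic by GAGA.

Near $p$ write $\eta=d(w^2)$ and $\eta'=a(w)\,dw$. Then $y_1=t_1+w^2$ is horizontal in $\B$. Choose the $c_j$ as in Example \ref{ebasic}, with $m=2$. By \eqref{ediverge}, there is no non-zero horizontal germ at the points of the support lying over $p$. By Lemma \ref{lobs}(1), the crystal is not nilpotent.
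\end{proof}

\subsubsection{Blow-ups and conic bundles.} Let $f$ be the blow-up of a point on a smooth projective surface. Its foliation is singular along the exceptional curve, so by Proposition \ref{pdiv} there are non-nilpotent line bundle crystals on small open sets. Since $f$ has no multiple fibres, Theorem \ref{tglobal} shows that none of them extends to the whole surface.

The same phenomenon occurs for a conic bundle $f:X\to Y$ between smooth projective varieties whose fibres are reduced outside codimension two in $Y$, and which has a double line as a fibre. Here $\Sing(\F)$ has codimension $\geq2$. The correspondence for perfect crystals fails on small open sets meeting the double line, and holds on $X$.

\begin{thebibliography}{TV2}

\bibitem[Ba]{Ba} C. B\u anic\u a, \emph{Le compl\'et\'e formel d'un espace analytique le long d'un sous-espace: un th\'eor\`eme de comparaison}, Manuscripta Math. \textbf{6} (1972), 207--244.

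\bibitem[BM]{BM} K. Behrend and Yu. Manin, \emph{Stacks of stable maps and Gromov--Witten invariants}, Duke Math. J. \textbf{85} (1996), 1--60.

\bibitem[Bi]{Bi} J. Bingener, \emph{\"Uber formale komplexe R\"aume}, Manuscripta Math. \textbf{24} (1978), 253--293.

\bibitem[Bl]{Bl} J. Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, CRM Proc. Lecture Notes \textbf{50}, Amer. Math. Soc., 2010, 311--339.

\bibitem[De]{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, 1970.

\bibitem[EH]{EH} P. M. Eakin and G. A. Harris, \emph{When $\Phi(f)$ convergent implies $f$ is convergent}, Math. Ann. \textbf{229} (1977), 201--210.

\bibitem[Ga]{Ga} A. M. Gabrielov, \emph{Formal relations between analytic functions}, Math. USSR Izv. \textbf{7} (1973), 1056--1088.

\bibitem[Ku]{Ku} T. Kurbach, \emph{Relative Riemann--Hilbert and Newlander--Nirenberg theorems for torsion-free analytic sheaves on maximal and homogeneous spaces}, arXiv:2506.05841.

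\bibitem[Ma]{Ma} B. Malgrange, \emph{Frobenius avec singularit\'es. II. Le cas g\'en\'eral}, Invent. Math. \textbf{39} (1977), 67--89.

\bibitem[No]{No} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[Ri]{Ri} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem[TV]{TV} B. To\"en and G. Vezzosi, \emph{Algebraic foliations and derived geometry I: the Riemann--Hilbert correspondence}, arXiv:2001.05450.

\bibitem[TV2]{TV2} B. To\"en and G. Vezzosi, \emph{Derived foliations}, arXiv:2305.08212, version of August 2025.

\end{thebibliography}

\end{document}
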